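# Single Sample Tests for Exponential Random Graphs versus Latent Space Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether one observed network can reveal that its edges interact. The alternative is a dense exponential random graph model (ERGM) on $n$ vertices. The null hypothesis is the class of all latent space (graphon) models, in which edges are independent given hidden vertex attributes. The answer depends on the sign of the interaction.

If the ERGM rewards its subgraphs, then at every temperature, including the critical ones, some mixture of latent space models is within bounded Kullback–Leibler divergence of it. Hence no test succeeds with high probability. For triadic closure, the imitation is a random geometric graph in dimension of order $n^2$. If the ERGM penalizes its subgraphs, an explicit test separates it from all latent space models, again at every temperature. We also determine how complex an imitation must be: triadic closure can be distinguished from latent space models of rank $r$ if and only if $r=o(n^2)$.

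The proofs compare both families with a model that reveals the edges one at a time. This avoids computing the normalizing constant and requires no mixing estimate.

## 1 Introduction

Networks often contain more triangles than their edge density predicts, and there are two standard explanations. In the first, edges interact: having a common friend makes a friendship more likely. Exponential random graphs model this mechanism (Frank and Strauss, 1986). In the second, edges are independent given hidden attributes, and similar people tend to connect. Latent space and block models describe this mechanism (Hoff et al., 2002). Telling the two apart is the problem of *transitivity versus homophily*. Dano et al. (2026) approach it through repeated observations of a network, but often only one observation is available.

Existing single sample tests use a narrow null hypothesis. Bresler and Nagaraj (2018) found the threshold for distinguishing the two-star ERGM from $G(n,p)$ by conditioning on the number of edges. Mukherjee and Xu (2023) estimated the parameters of that model. Fang et al. (2025) proved a conditional central limit theorem for two-star counts in general subcritical ERGMs. Pelican and Graham (2020) allow a null with degree heterogeneity and observed covariates. On the latent side, Bubeck et al. (2016) showed that dense geometric graphs are distinguishable from $G(n,p)$ up to dimension $n^3$. These results leave open whether an ERGM can be distinguished from a model with unrestricted hidden attributes.

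Known approximation theorems do not decide this. Chatterjee and Diaconis (2013) approximate ERGMs by graphon models in cut distance. Eldan and Gross (2018), Reinert and Ross (2019) and Winstein (2026) compare them with independent-edge models in Hamming transport distance. Those distances are too coarse for testing, since models that are close in them can be asymptotically singular. Shalizi and Rinaldo (2013) showed that ERGMs with interactions are generally not consistent under subsampling, but that is an exact statement and does not provide a test.

Call an ERGM *attractive* if all coefficients other than the edge coefficient are nonnegative. Call it *repulsive* if they are all nonpositive, and some subgraph with two adjacent edges has a negative coefficient.

**Theorem 1.1** (Informal version of Theorem 4.1). *No test distinguishes an attractive ERGM from the class of all latent space models with high probability. Every repulsive ERGM can be distinguished from this class with one sample.*

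**Remark 1.2.** There is no assumption on the subgraphs or on the temperature. In particular, the theorem covers the entire parameter plane of the edge–triangle and two-star models. They are distinguishable from latent space models exactly when $\beta_2<0$.

**Theorem 1.3** (Informal version of Theorem 5.1). *An attractive ERGM whose subgraphs contain a triangle can be distinguished from latent space models of rank at most $r_n$ if and only if $r_n=o(n^2)$. If its subgraphs contain no triangle, it cannot be distinguished even from models of rank two.*

**Remark 1.4.** Three questions are left open. We prove that the divergence in Theorem 1.1 is bounded, but not that it can be made to vanish. Our test for repulsive models uses the parameter vector, whereas the test of Theorem 1.3 does not. For coefficients of mixed signs, our classification covers only the homogeneous phases described in Theorem 4.1(3).

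Several ingredients have precedents.

- The Gaussian variables that represent two-stars come from Park and Newman (2004) and Mukherjee and Xu (2023).
- The expansion of conditional edge probabilities in degrees and codegrees appears in Fang et al. (2025) and Winstein (2026).
- The cubic correction to a Wishart law was studied by Chételat and Wells (2019).
- Our test for repulsive models is an information matrix test in the sense of White (1982) and Chesher (1984).
- Signed cycle statistics are used by Bubeck et al. (2016) and Jin et al. (2021).

**Outline.** Section 2 defines the models and the testing problem. Section 3 states an abstract result, which Sections 4 and 5 apply. Sections 6 and 7 state the two main estimates. The longer proofs are in the appendices.

### 1.1 Motivating example: counterfeiting triadic closure

Suppose an adversary wants to fabricate a network that appears to have formed by triadic closure. The adversary may give each account an independent random profile of any complexity, but must decide each link from the two profiles alone. An auditor sees only the network.

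Comparing with $G(n,p)$ does not help the auditor, because profiles can also create triangles. Theorem 1.3 shows that the auditor wins if the linking rule has rank $o(n^2)$. Theorem 1.1 shows that a better equipped adversary cannot be caught reliably.

## 2 Notation and Definitions

The adjacency matrix is $A$, and $e=ij$ denotes a pair of vertices. A set $F$ of pairs is viewed as a graph with $e(F)$ edges and $v(F)$ non-isolated vertices. We write $\partial_ef=f|_{A_e=1}-f|_{A_e=0}$. The logistic function is $\sigma$. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$. We put $I(x)=x\log x+(1-x)\log(1-x)$.

Constants $C,c>0$ may depend on the model and on fixed graphs, but not on $n$. The symbol $O_k(x)$ denotes a random variable whose $L^k$ norm is at most $Cx$. The normalized cut norm is $\|\cdot\|_\square$. We use the counting lemma for this norm (Lovász, 2012, Chapter 10).

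Given $p\in(0,1)$, set
$$\nu=p(1-p),\qquad Y_e=A_e-p,\qquad Y^F=\prod_{e\in F}Y_e .$$
Let $t_F$ be the average of $Y^{F}$ over all injective placements of $F$, and let $\bar Y=t_{K_2}$. For an exchangeable random graph, write $m(F)=\mathbb EY^F$.

**Definition 2.1.** An exchangeable law has *small signed moments* at $p$ if $m(F)=O(n^{-1})$ for every fixed nonempty $F$, and $m(F)=O(n^{-2})$ whenever $v(F)\ge4$.

Since $Y_e^2=\nu+(1-2p)Y_e$, such a law obeys the following **counting rule**. A fixed product of the variables $Y_e$ has mean $O(n^{-1})$ if some pair occurs exactly once. It has mean $O(n^{-2})$ if the pairs occurring exactly once span at least four vertices.

### 2.1 Exponential Random Graph Model

Fix graphs $H_1,\dots,H_K$ without isolated vertices. Here $H_1$ is an edge, and each other graph has at least two edges. Let $N_l(A)$ count injective homomorphisms of $H_l$ into $A$. For fixed $\beta\in\mathbb R^K$, the ERGM is
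$$Q(A)\propto e^{\mathcal H(A)},\qquad \mathcal H(A)=\sum_l\beta_l\,n^{2-v(H_l)}N_l(A).$$
For a nonempty set $S$ of pairs, the mixed difference satisfies
$$|\partial_S\mathcal H|\le Cn^{2-v(S)}.\tag{1}$$

Let $e_l$, $\wedge_l$ and $\triangle_l$ be the numbers of edges, pairs of adjacent edges, and triangles in $H_l$. Define
$$\theta(p)=\sum_l\beta_lp^{e_l},\qquad a(p)=2\sum_l\beta_l\wedge_lp^{e_l-2},\qquad b(p)=6\sum_l\beta_l\triangle_lp^{e_l-3}.$$
We call $a$ and $b$ the *effective* two-star and triangle coefficients. Also put $\alpha=\nu a$ and $\ell(p)=2\theta'(p)-\operatorname{logit}p$.

### 2.2 Latent Space Models

A graphon is a symmetric measurable function $W$ with values in $[0,1]$ on the square of a probability space. To sample $G(n,W)$, draw independent types $x_1,\dots,x_n$ and join each pair $ij$ independently with probability $W(x_i,x_j)$. The rank of $W$ is its rank as an integral operator. A block model with $r$ communities has rank at most $r$.

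The following family supplies the imitations. Given $p\in(0,1)$, $s\ge0$ and $b\ne0$, let $\kappa=\bar\Phi^{-1}(p)$ and $\varsigma=\operatorname{sign}b$, and set
$$D=\left\lceil n^2\varphi(\kappa)^6/(\nu^6b^2)\right\rceil .$$
Give vertex $i$ independent standard Gaussians $u_i\in\mathbb R$ and $z_i\in\mathbb R^D$. Let $\delta_i$ be $su_i/\sqrt n$ clipped to $[-\frac14,\frac14]$, and put
$$p_{ij}=p+\nu(\delta_i+\delta_j),\qquad \kappa_{ij}=\bar\Phi^{-1}(p_{ij}),\qquad X_{ij}=\frac{\langle z_i,z_j\rangle}{\sqrt D}.$$
The law $P_{p,s,b}$ is that of
$$A_{ij}=\mathbf 1\{\varsigma X_{ij}>\kappa_{ij}\}.\tag{2}$$
For $b=0$, we join pairs independently with probabilities $p_{ij}$. That graphon has rank at most two.

### 2.3 Problem Formulation

Given a class $\mathcal W_n$ of graphons and one observed graph, we test

- $\mathsf H_0$: the graph is drawn from $G(n,W)$ for an unknown $W\in\mathcal W_n$;
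- $\mathsf H_1$: the graph is drawn from $Q$.

The risk of a test is its largest error probability over all these distributions. We say that $Q$ is *distinguishable* from $\mathcal W_n$ if some sequence of tests has risk tending to zero. If $P$ is any mixture of null distributions, the Bretagnolle–Huber inequality (Tsybakov, 2009, Lemma 2.6) gives
$$\text{risk}\ \ge\ \tfrac14e^{-\mathrm{KL}(P\|Q)}.\tag{3}$$

### 2.4 Intuition behind the Comparison Result

Near $G(n,p)$, changing $m(F)$ by $\varepsilon$ should cost about $n^{v(F)}\varepsilon^2$ in divergence. For laws with small signed moments, only two-stars and triangles should then contribute an unbounded amount.

Geometry can produce a triangle moment of either sign. It needs dimension of order $n^2$ to do so without producing too many four-cycles. Latent attributes can also spread out the degrees, but they cannot make the degrees less variable than sampling noise allows. Repulsion does exactly that.

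## 3 Abstract Result

Let $M$ be the set of graphons maximizing
$$\sum_l\beta_lt(H_l,W)-\tfrac12\int I(W),$$
where $t(H,W)$ is the homomorphism density. For every $\varepsilon>0$, a sample from $Q$ is within cut distance $\varepsilon$ of $M$ except with probability $Ce^{-cn^2}$ (Chatterjee and Diaconis, 2013, Theorem 3.2). Using injective counts changes the Hamiltonian by $O(n)$ and does not affect this statement.

Define the conditional edge probabilities and the residuals by
$$q_e=\sigma(\partial_e\mathcal H),\qquad \nu_e=q_e(1-q_e),\qquad R_e=A_e-q_e,\qquad \rho_i=\sum_{j\ne i}R_{ij}.$$
We regard $R$ as a symmetric matrix with zero diagonal. Put
$$S=\frac1{n^2}\sum_i\rho_i^2,\qquad B=\frac1{n^2}\sum_{i\ne j}\nu_{ij}\,\partial_{ij}\rho_i,\qquad V=\frac1{n^2}\sum_{i\ne j}\nu_{ij}.$$

We use the following conditions.

**C1.** Every element of $M$ is constant. These constants then maximize the analytic function $L=\theta-I/2$, so they form a finite subset of $(0,1)$.

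**C2.** For each $p\in M$, we have $\alpha(p)<1$, and $p$ is the unique maximizer on $[0,1]$ of
$$\Psi_p(x)=\sum_l\beta_l\sum_{y\in V(H_l)}p^{e_l-\deg y}x^{\deg y}-I(x).$$

**C3.** The function $a$ is nonnegative on a neighborhood of $M$.

**C4.** For some $\gamma>0$, we have $Q(B\ge V+\gamma)\to1$.

Condition C2 concerns the stability of a single vertex. It allows $L''(p)=0$, and hence allows critical parameters.

**Definition 3.1** (Dispersion test). Output $\mathsf H_1$ exactly when
$$n^{-4}\operatorname{tr}R^4\le n^{-1/2},\qquad B\ge V+\gamma,\qquad S\le B+\gamma/2 .$$

**Theorem 3.2.**

1. *Assume C1, C2 and C3. Put $s(p)^2=a(p)/(1-\alpha(p))$. There are mixtures $P_n$, over $p$, of the laws $P_{p,s(p),b(p)}$ such that $\sup_n\mathrm{KL}(P_n\|Q)<\infty$.*
2. *Assume C4. The dispersion test has risk tending to zero against the class of all graphons.*

The proof is in Appendix A.

## 4 Testing against All Latent Space Models

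**Theorem 4.1.** *Let $\mathcal W_n$ be the class of all graphons.*

1. *If $Q$ is attractive, a mixture $P_n$ of models (2) satisfies $\mathrm{KL}(P_n\|Q)\le C$. Every test therefore has risk at least $e^{-C}/4$.*
2. *If $Q$ is repulsive, it is distinguishable from $\mathcal W_n$.*
3. *For arbitrary signs, assume C1. If $a<0$ on $M$, then $Q$ is distinguishable from $\mathcal W_n$. If $a>0$ on $M$ and C2 holds, it is not.*

*Proof.* (1) Condition C1 holds by Chatterjee and Diaconis (2013, Theorem 4.1), and C3 is immediate. We verify C2.

Let $p\in M$. Since $\wedge_l\le\binom{e_l}2$ and $L''(p)\le0$, we have $a\le\theta''(p)\le1/(2\nu)$. Thus $\alpha\le1/2$.

For $r=x/p\ne1$, the function $t\mapsto(r^t-1)/t$ is strictly increasing on $t>0$. Hence, for $l\ge2$,
$$\sum_{y\in V(H_l)}(r^{\deg y}-1)<2(r^{e_l}-1),$$
while equality holds for $l=1$. If some $\beta_l$ with $l\geq 2$ is positive, then
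$$\Psi_p(x)-\Psi_p(p)<2(L(x)-L(p))\le0.$$
Otherwise $\Psi_p=2L+\text{const}$ is strictly concave. This proves C2, and Theorem 3.2 and (3) apply.

(2) By definition,
$$B-V=-\frac1{n^2}\sum_{i,j,w\text{ distinct}}\nu_{ij}\,\partial_{ij}q_{iw}.\tag{4}$$
All mixed differences $\partial_{ij}\partial_{iw}\mathcal H$ are nonpositive, and $\nu_e\ge c$. Choose $l$ with $\beta_l<0$ and $\wedge_l>0$. Keeping only its contribution gives $B-V\ge c\,n^{-v(H_l)}N_l(A)$.

Appendix A.2 shows, for every ERGM, that $n^{-4}\operatorname{tr}R^4\to0$ in probability. Thus $\|A-q\|_\square\to0$. Since $q_e\ge c$, the counting lemma bounds $n^{-v(H_l)}N_l(A)$ below with high probability. This is C4.

(3) As the cut distance from $A$ to $p\in M$ tends to zero, the counting lemma gives $n^{-2}\sum_e(q_e-p)^2\to0$. It also gives $n^{-2}\sum_{i,j,w}\partial_{ij}\partial_{iw}\mathcal H\to a(p)$. By (1),
$$\partial_{ij}q_{iw}=(\nu_{iw}+O(1/n))\,\partial_{ij}\partial_{iw}\mathcal H .$$
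So (4) tends to $-\nu^2a(p)$, and C4 holds when $a<0$ on $M$. When $a>0$ on $M$, C3 holds. ∎

## 5 Testing against Models of Bounded Rank

Split the vertices into two halves, and let $\hat p_1$ be the edge density in the first. Let $T_3$ and $T_4$ be the averages of $\prod_e(A_e-\hat p_1)$ over the triangles and four-cycles of pairs in the second half.

Given $r_n$, put $L_n=(n^2/(r_n+1))^{1/8}$. The *cycle test* outputs $\mathsf H_1$ exactly when
$$T_3\ge\frac1{nL_n}\qquad\text{and}\qquad T_4\le\frac{L_n}{n^2}.$$
It does not use $\beta$ or the graphs $H_l$.

**Theorem 5.1.** *Let $Q$ be attractive, and let $\mathcal W_n$ consist of the graphons of rank at most $r_n$.*

1. *Suppose some $H_l$ with $\beta_l>0$ contains a triangle. If $r_n=o(n^2)$, the cycle test has risk tending to zero.*
2. *If $r_n\neq o(n^2)$, then $Q$ is not distinguishable even from block models with $r_n$ communities.*
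3. *If no $H_l$ with $\beta_l>0$ contains a triangle, then $Q$ is not distinguishable from graphons of rank at most two.*

The proof is in Appendix D.

## 6 Signed Moments of Exponential Random Graphs

At a critical point the edge density has large fluctuations. Following Bresler and Nagaraj (2018), we remove them by conditioning, but here we condition on a noisy observation.

Let $\hat p$ be the edge density of $A\sim Q$. Let $\tilde p=\hat p+\xi/n$, where $\xi$ is an independent standard normal. Given $\tilde p=p$, the graph has law
$$Q_p(A)\propto\exp\big(\mathcal H(A)-\tfrac12n^2\bar Y^2\big).$$

**Proposition 6.1.** *Assume C1 and C2, and fix $\varepsilon_0>0$ and a neighborhood of $M$. For large $n$, there is a subset $\mathcal P_n$ of that neighborhood with $\mathbb P(\tilde p\in\mathcal P_n)\ge1-\varepsilon_0$ such that the following hold uniformly for $p\in\mathcal P_n$.*

1. *The law $Q_p$ has small signed moments at $p$, and $\ell(p)=O(1/n)$.*
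2. *For one triangle and for two disjoint triangles,*
$$m(K_3)=\frac{\nu^3b}n+O(n^{-3/2}),\qquad m(2K_3)=\Big(\frac{\nu^3b}n\Big)^2+O(n^{-5/2}).$$
3. *If $F$ consists of two four-cycles sharing at most one vertex, then $m(F)=O(n^{-4})$.*

The proof is in Appendix B.

## 7 A Sequential Approximation of Geometric Graphs

Define a law $\Pi$ on pairs $(u,A)$ as follows. Draw $u\sim N(0,I_n)$, and reveal the pairs $i<j$ in lexicographic order. Given $u$ and the earlier edges, include $e=ij$ with probability $r_e=\sigma(\operatorname{logit}p+\mu_e)$, where
$$\mu_e=\eta_e+\tau_e,\qquad \eta_{ij}=\frac{s(u_i+u_j)}{\sqrt n},\qquad \tau_{ij}=\frac bn\sum_{w<i}Y_{wi}Y_{wj}.$$
Let $\tilde P$ be the joint law of $(u,A)$ under $P_{p,s,b}$.

**Proposition 7.1.** *The following hold uniformly for $p$ in a compact subset of $(0,1)$ and bounded $s,b$.*

1. *For fixed $F$, uniformly in $u$,*
$$\mathbb E[Y^F\mid u]=\prod_{e\in F}(p_e-p)+\frac{\varsigma}{\sqrt D}\sum_{T\subseteq F}\ \prod_{e\in T}\varphi(\kappa_e)\prod_{e\in F\setminus T}(p_e-p)+O(n^{-2}),\tag{5}$$
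*where $T$ ranges over triangles, and the sum is omitted if $b=0$. Moreover, $P_{p,s,b}$ has small signed moments at $p$.*
2. *We have $\mathrm{KL}(\tilde P\|\Pi)\le C$.*

The proof is in Appendix C.

## A Proof of Theorem 3.2

### A.1 The imitation

Take $\mathcal P_n$ from Proposition 6.1 with $\varepsilon_0=1/2$, inside a neighborhood of $M$ on which $0\le\alpha\le1-c$. Let $P_n$ mix the laws $P_{p,s(p),b(p)}$ according to the law of $\tilde p$ conditioned on $\mathcal P_n$. The corresponding mixture of the $Q_p$ is at most $2Q$ pointwise. By joint convexity of relative entropy, it suffices to bound $\mathrm{KL}(P_{p,s,b}\|Q_p)$ uniformly on $\mathcal P_n$.

Put $\Delta_i=n^{-1/2}\sum_jY_{ij}$. Extend $Q_p$ to a law $\tilde Q$ of $(u,A)$ by drawing, independently given $A$,
$$u_i\sim N\big((1-\alpha)s\Delta_i,\ 1-\alpha\big).$$
Let $\Gamma=\log(d\tilde Q/d\Pi)$. Since $\mathbb E_{\tilde Q}\Gamma\ge0$,
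$$\mathrm{KL}(P_{p,s,b}\|Q_p)\le\mathrm{KL}(\tilde P\|\tilde Q)\le\mathrm{KL}(\tilde P\|\Pi)+\mathbb E_{\tilde Q}\Gamma-\mathbb E_{\tilde P}\Gamma.\tag{6}$$
The first term on the right is bounded by Proposition 7.1. We show that the two expectations agree up to $O(1)$. The normalizing constant of $Q_p$ cancels in their difference.

Let $\Lambda(\mu)=\log\mathbb E\,e^{\mu(\mathrm{Ber}(p)-p)}$. The edge $e$ contributes $\mu_eY_e-\Lambda(\mu_e)$ to the log-density of $\Pi$ relative to $N(0,I_n)\otimes G(n,p)$. Also,
$$\sum_e\mu_eY_e=s\sum_iu_i\Delta_i+\frac bn\sum_{\text{triangles }T}Y^T.$$
Using $(1-\alpha)s^2=a$ and $(1-\alpha)^{-1}=1+\nu s^2$, we obtain $\Gamma=\text{const}+\Gamma_1+\Gamma_2$, where
$$\Gamma_1=\mathcal H-\frac{n^2}2\bar Y^2-\operatorname{logit}(p)\sum_eY_e-\frac a2\sum_i\Delta_i^2-\frac bn\sum_TY^T,$$
$$\Gamma_2=\sum_e\Lambda(\mu_e)-\frac{\nu s^2}2\sum_iu_i^2 .$$

**The term $\Gamma_1$.** Substitute $A=p+Y$ to write $\Gamma_1=\text{const}+\sum_F\gamma_Ft_F$, where the sum is over finitely many nonempty graphs. All coefficients are $O(n^2)$. By the definitions of $a$ and $b$, the leading two-star and triangle terms cancel, leaving coefficients $O(n)$. The edge coefficient is $\binom n2\ell(p)+O(n)=O(n)$. Both graph laws have small signed moments, so both give $\sum_F\gamma_Ft_F$ a mean of $O(1)$.

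**The term $\Gamma_2$.** Uniformly in $\mu$,
$$\Lambda(\mu)=\tfrac\nu2\mu^2+\tfrac{\nu(1-2p)}6\mu^3+O(\mu^4).$$
Moreover,
$$\sum_e\eta_e^2-s^2\sum_iu_i^2=\frac{s^2}n\Big[\Big(\sum_iu_i\Big)^2-2\sum_iu_i^2\Big].$$
The right side has bounded mean under $\tilde P$. It also has bounded mean under $\tilde Q$, because the counting rule gives $\mathbb E\Delta_i^2=O(1)$ and $\mathbb E\bar Y^2=O(n^{-2})$. It remains to prove, under both laws, that
$$\mathbb E\tau_{ij}^2=\frac{b^2\nu^2(i-1)}{n^2}+O(n^{-2}),\qquad \mathbb E\eta_e\tau_e,\ \mathbb E\mu_e^3,\ \mathbb E\mu_e^4=O(n^{-2}).\tag{7}$$

Consider a product of three or four factors, each being $\tau_{ij}$, $n^{-1}\sum_wY_{iw}$ or $n^{-1}\sum_wY_{jw}$. Expand it over the summation vertices.

- If those vertices are distinct and lie outside $\{i,j\}$, the resulting graph has at least four vertices.
- Tuples with one coincidence have total weight $O(1/n)$, and some pair occurs exactly once.
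- The remaining tuples have total weight $O(n^{-2})$.

By the counting rule, the product has mean $O(n^{-2})$. The same argument applies to $\tau_{ij}$ times either degree sum. It also applies to $\tau_{ij}^2$, except that the diagonal terms have mean $\nu^2+O(1/n)$. This gives the first estimate in (7).

Under $\tilde Q$,
$$\eta_{ij}=\frac an\Big(\sum_wY_{iw}+\sum_wY_{jw}\Big)+\xi',$$
where $\xi'\sim N(0,2a/n)$ is independent of $A$. The preceding estimates and $\mathbb E(\mu_e-\xi')=O(1/n)$ give (7).

Under $\tilde P$, we have $\mathbb E\eta_e^3=0$ and $\mathbb E\eta_e^4=O(n^{-2})$. The third and fourth moments of $\tau_e$ were bounded above. By (5),
$$\mathbb E[Y_{wi}Y_{wj}\mid u]=(p_{wi}-p)(p_{wj}-p)+O(n^{-2}).$$
The main term is even in $u$ and is $O_k(1/n)$. Therefore $\mathbb E\eta_e\tau_e$ and $\mathbb E\eta_e^2\tau_e$ are $O(n^{-2})$.

Finally, consider $\mathbb E\eta_e\tau_e^2$. Its off-diagonal terms are $O(n^{-2})$ by (5) for a four-cycle. Its diagonal terms have total weight $O(1/n)$, and
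$$\mathbb E[Y_{wi}^2Y_{wj}^2\mid u]=\nu^2+O_2(n^{-1/2}).$$
Since $\eta_e$ is centered and is $O_2(n^{-1/2})$, these terms also contribute $O(n^{-2})$. This proves (7), so (6) is bounded. ∎

### A.2 The dispersion test

**Under the ERGM.** For every function $f$, conditioning on the pairs other than $e$ gives
$$\mathbb E[R_ef]=\mathbb E[\nu_e\partial_ef].\tag{8}$$
Apply (8) to one edge of a four-cycle and use (1). This gives $\mathbb E\,n^{-4}\operatorname{tr}R^4=O(1/n)$, so the first condition of the test holds with high probability.

By (1), $|\partial_{ij}\rho_l|$ is at most $C$ if $l\in\{i,j\}$, and at most $C/n$ otherwise. Hence (8) gives $\mathbb E\rho_i^2\le Cn$. The same difference bounds give
$$|\partial_{ij}S|\le Cn^{-2}\Big(1+|\rho_i|+|\rho_j|+\frac1n\sum_l|\rho_l|\Big).$$
Also $|\partial_eB|\le Cn^{-2}$. Indeed, by (1), flipping $e$ changes $\nu_{ij}\partial_{ij}\rho_i$ by $O(n^{-k})$, where $k$ is the number of endpoints of $e$ outside $\{i,j\}$.

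Now apply (8) with $e=ij$ and $f=\rho_i(S-B)$, and sum over $i\ne j$. The product rule gives
$$\mathbb E(S-B)^2\le\frac1{n^2}\sum_{i\ne j}\mathbb E\big[(|\rho_i|+C)\,|\partial_{ij}(S-B)|\big]=O(1/n).$$
Together with C4, this shows that the test outputs $\mathsf H_1$ with probability tending to one.

**Under the null.** Suppose that, along a sequence of graphons $W=W_n$, the test outputs $\mathsf H_1$ with probability bounded below. We will prove that
$$S\ge B^2/V-o_P(1).\tag{9}$$
This is a contradiction, since $B\ge V+\gamma$ implies $B^2/V\ge B+\gamma$.

*Step 1: the residual kernel is small.* Call a kernel *regular* if it can be approximated in supremum norm, uniformly in $n$, by fixed linear combinations of doubly rooted densities in $W$ whose roots are nonadjacent. Products and continuous functions of regular kernels are regular.

The difference $\partial_{ij}\mathcal H$ is a combination of such rooted densities in $A$. Consequently
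$$q_{ij}=\bar q(x_i,x_j)+O_2(n^{-1/2})$$
for a regular kernel $\bar q$. Put $E=W-\bar q$ and $\bar\nu=\bar q(1-\bar q)$. The law of large numbers gives $n^{-4}\operatorname{tr}R^4=t(C_4,E)+o_P(1)$. The first condition of the test therefore forces $\|E\|_{\rm op}\to0$.

After its non-root vertices are fixed, a density with nonadjacent roots factors into a function of $x$ times a function of $y$. Hence
$$\int Ek\to0\quad\text{for every regular }k.\tag{10}$$

*Step 2: linearization.* Expose the graph one vertex at a time. Changing the edges at a vertex other than $i$ changes $\rho_i$ by at most $C$. With $f(x)=n^{-1/2}\mathbb E[\rho_i\mid x_i=x]$, the Efron–Stein inequality gives
$$n^{-1/2}\rho_i=f(x_i)+O_2(1).$$
Since $|f|\le\sqrt n$, the variance of $n^{-1}\sum_if(x_i)^2$ is at most $\|f\|_2^2$. If $\|f\|_2\to\infty$ along a subsequence, then $S\to\infty$ in probability. As $B$ is bounded, the test would output $\mathsf H_0$. Thus $\|f\|_2$ is bounded.

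Fix $\varepsilon>0$. Approximate $\sigma$ by a polynomial, to accuracy $\varepsilon$ in $C^1$ on an interval containing all values of $\partial_e\mathcal H$. Let $\tilde\rho_i$ be the resulting version of $\rho_i$. The same difference bounds give
$$\operatorname{Var}(\rho_i-\tilde\rho_i\mid x_i)\le C\varepsilon^2n,\qquad |\partial_{ij}(\rho_i-\tilde\rho_i)|\le C\varepsilon .$$

Up to $O(1/n)$, the variable $\tilde\rho_i/n$ is a fixed combination of subgraph densities rooted at $i$. Take its Hoeffding decomposition given $x_i$. The terms involving two or more further vertices total $O_2(1/n)$. Hence
$$n^{-1/2}\rho_i=f(x_i)+n^{-1/2}\sum_{j\ne i}\psi_{ij}+\mathrm{err}_i,\qquad \|\mathrm{err}_i\|_2\le C\varepsilon+o(1),\tag{11}$$
where $C$ does not depend on $\varepsilon$, and
$$\psi_{ij}=k(x_i,x_j)A_{ij}+\chi(x_i,x_j)-\bar\psi(x_i),\qquad \mathbb E[\psi_{ij}\mid x_i]=0 .$$
Here $k$ collects the terms in which a neighbor of the root is placed at $j$, and $\chi$ collects those in which a non-neighbor is placed there. Both kernels are regular.

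The same placements occur in the difference $\partial_{ij}\tilde\rho_i$, so $\partial_{ij}\tilde\rho_i=k(x_i,x_j)+o(1)$ in $L^2$. It follows that
$$B=\int\bar\nu k+O(\varepsilon)+o_P(1),\qquad V=\int\bar\nu+o_P(1).\tag{12}$$

*Step 3: sampling noise cannot be cancelled.* Define
$$\xi_{ij}=A_{ij}-\bar q(x_i,x_j)-\int E(x_i,y)\,dy,\qquad \zeta_i=n^{-1/2}\sum_{j\ne i}\xi_{ij}.$$
Then $\mathbb E[\xi_{ij}\mid x_i]=0$. The kernel $\bar\xi(x_i,x_j)=\mathbb E[\xi_{ij}\mid x_i,x_j]$ has operator norm $o(1)$. Expanding the square gives
$$\mathbb E\Big(\frac1n\sum_if(x_i)\zeta_i\Big)^2\le\big(\|\bar\xi\|_{\rm op}^2+C/n\big)\|f\|_2^2=o(1).$$

We also claim that
$$\frac1{n^2}\sum_i\sum_{j,w\ne i}\xi_{ij}\psi_{iw}=\mathbb E\xi_{12}\psi_{12}+o_P(1).\tag{13}$$
The terms with $j=w$ obey the law of large numbers. Expand the second moment of the remaining sum over triples $(i,j,w)$ and $(i',j',w')$. A term vanishes if one of $j,w,j',w'$ occurs only once. Terms on three vertices contribute $O(1/n)$. All other nonzero terms have $\{j,w\}=\{j',w'\}$ and $i\ne i'$. Each is bounded by a squared Hilbert–Schmidt norm, which is at most $\|\bar\xi\|_{\rm op}^2\|\psi_{12}\|_2^2=o(1)$. This proves (13). The same proof works with $\xi$ in place of $\psi$.

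By (10),
$$\mathbb E\xi_{12}\psi_{12}=\int\bar\nu k+o(1),\qquad \mathbb E\xi_{12}^2=\int\bar\nu+o(1).$$
Combine these identities with (11)–(13), and then let $\varepsilon\to0$. We obtain
$$\frac1n\sum_i\frac{\rho_i}{\sqrt n}\,\zeta_i=B+o_P(1),\qquad \frac1n\sum_i\zeta_i^2=V+o_P(1).$$
Since $V\ge c$, Cauchy–Schwarz gives (9). ∎

## B Proof of Proposition 6.1

Write $d_i$ for the average of $Y_{iw}$ over $w\neq i$. Write $c_{ij}$ for the average of $Y_{iw}Y_{jw}$ over $w\ne i,j$. More generally, for a graph $F$ with pairwise nonadjacent roots, $t_F(i,j,\dots)$ denotes the average of $Y^F$ over injective placements with the roots fixed. Non-root vertices are never isolated.

**Step 1: a rough estimate.** We use a single-vertex argument of the kind in Bresler et al. (2024). Fix a small $\varepsilon>0$. Condition on the graph with vertex $i$ deleted, and suppose it is within cut distance $\varepsilon'$ of $p_*\in M$.

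By the counting lemma, the total weight of the rows at $i$ with density $x$ is proportional to
$$\exp\big(n\Psi_{p_*}(x)+O(\varepsilon'n+\log n)\big).$$
For small enough $\varepsilon'$, condition C2 gives $|x-p_*|\le\varepsilon/2$ except with probability $e^{-cn}$.

Thus, with centering $p=\tilde p$, the event
$$\mathcal E=\Big\{\operatorname{dist}(p,M)\le\varepsilon,\ \ \|Y\|_\square\le\varepsilon,\ \ \max_i|d_i|\le\varepsilon\Big\}$$
has probability at least $1-e^{-cn}$ for large $n$. Let $\mathcal P_n$ consist of those $p$ for which
$$Q_p(\mathcal E^c)\le n^{-8},\qquad \mathbb E_{Q_p}(n\bar Y)^8\le210/\varepsilon_0 .$$
Since $n\bar Y=-\xi$ and $\mathbb E\xi^8=105$, Markov's inequality gives $\mathbb P(\tilde p\in\mathcal P_n)\ge1-\varepsilon_0$.

From now on we work under $Q_p$ with $p\in\mathcal P_n$. In this appendix, $q_e$ is the conditional edge probability under $Q_p$. Its Hamiltonian still satisfies (1), and (8) still holds.

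Put $h_e=\operatorname{logit}q_e-\operatorname{logit}p$. Substituting $A=p+Y$ gives
$$h_{ij}=\ell(p)+a(d_i+d_j)+b\,c_{ij}+\sum_F\gamma_Ft_F(i,j)+O(1/n).\tag{14}$$
The sum is finite, its coefficients are bounded, and each $F$ has at least two non-root vertices. The only such $F$ with one edge has density $\bar Y+O(1/n)$.

Let $Z=n^{-1}\sum_{w\ne i,j}(A_{iw}-q_{iw})g_w$, where $g_w=1$ or $g_w=Y_{jw}$. Flipping an edge at $i$ changes $Z$ by $O(1/n)$. As in Chatterjee (2007), identity (8) gives, for even $k$,
$$\mathbb EZ^k\le\frac Cn\,\mathbb E\Big(|Z|+\frac Cn\Big)^{k-2},\qquad\text{so}\qquad \|Z\|_k\le C_kn^{-1/2}.\tag{15}$$

On $\mathcal E$, a rooted density containing an edge between two non-root vertices is $O(\varepsilon)$. Every other doubly rooted density is a product of $d_i,d_j,c_{ij}$, up to $O(1/n)$. Since $\ell$ vanishes on $M$, (14) gives $|h_{ij}|\le C(\varepsilon+|c_{ij}|)$ on $\mathcal E$.

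The cut norm bound also gives $n^{-1}\sum_w|c_{iw}|\le C\varepsilon$. Taking $g_w=Y_{jw}$, we conclude that $|c_{ij}|\le C(|Z|+\varepsilon)$ on $\mathcal E$. By (15) with $k=16$,
$$Q_p(|h_e|>C\varepsilon)\le C_\varepsilon n^{-8},\tag{16}$$
where $C$ does not depend on $\varepsilon$.

**Step 2: a local expansion.** Fix a bounded set $F$ of pairs and condition on all other pairs. Relative to independent $\mathrm{Ber}(p)$ variables, the conditional density is proportional to
$$\exp\Big(\sum_{\emptyset\ne S\subseteq F}J_SY^S\Big).$$
By (1), $J_e=h_e+O(1/n)$ and $|J_S|\le Cn^{2-v(S)}$.

Expand $\prod_S\big(1+(e^{J_SY^S}-1)\big)$. After multiplication by $Y^F$, a term has mean zero under the product law unless its sets $S$ cover $F$. The normalizing factor is bounded below. Therefore
$$\big|\mathbb E[Y^F\mid\text{other pairs}]\big|\le C\sum_{\text{covers }\mathcal S\text{ of }F}\ \prod_{S\in\mathcal S}|J_S|.\tag{17}$$

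Put $\zeta=n^{-1/2}+\|h_e\|_{16}^2$. We claim that every rooted graph with at least two edges satisfies
$$\|t_F(i,j,\dots)\|_8\le C\zeta.\tag{18}$$
Expand the eighth power over eight placements. Tuples with $k$ coincidences among non-root vertices have total weight $O(n^{-k})$. In such a tuple, at least $8-2k$ placements share no non-root vertex with any other placement. Apply (17) to their union.

A set $S$ with at least two edges that meets $r$ of these placements has $v(S)-2\ge r/2$. It therefore contributes $n^{-1/2}$ for each placement it meets. A placement met by no such set contributes at least two factors $J_e$. By Hölder's inequality, the eighth moment is at most
$$C\sum_kn^{-k}\zeta^{(8-2k)_+}\le C\zeta^8 .$$
This proves (18).

**Step 3: the conditional fields are of order $n^{-1/2}$.** Use $q_e-p=\nu h_e+O(h_e^2)$ together with (14), (15) and (18). Averaging over the edges at $i$ gives
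$$(1-\alpha)d_i=\nu\ell(p)+O_8(\zeta).$$
Averaging over $i$ and using the bound on $\bar Y$ gives $|\ell(p)|\le C\zeta$. Since $1-\alpha\ge c$, we obtain $\|d_i\|_8\le C\zeta$, and then $\|h_e\|_8\le C\zeta$. This constant does not depend on $\varepsilon$.

The variable $h_e$ is bounded, so (16) gives
$$\|h_e\|_{16}^2\le C\varepsilon\|h_e\|_8+C_\varepsilon/n .$$
Choose $\varepsilon$ small enough to absorb the first term. Then
$$\|h_e\|_8+\|d_i\|_8+\zeta\le Cn^{-1/2}.\tag{19}$$

**Step 4: signed moments.** Give a single edge the cost $1/2$, and give a larger set $S$ the cost $v(S)-2$. By (17) and (19),
$$m(F)=O(n^{-\min(\omega,4)}),$$
where $\omega$ is the least total cost of a cover of $F$.

It follows that $m(F)=O(1/n)$ if $e(F)\ge2$. The same bound holds for an edge, by the definition of $\mathcal P_n$. Taking expectations in (14) and using $m(K_2)=\nu\mathbb Eh_e+O(1/n)$ now gives $\ell(p)=O(1/n)$.

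A cover of cost less than two is possible only if $e(F)\le3$, or if $F$ is a triangle together with one more edge. All other graphs therefore satisfy $m(F)=O(n^{-2})$.

Before treating these exceptions, we show that
$$\|t_F(i,j)\|_2\le C/n\quad\text{if $F$ has at least two non-root vertices.}\tag{20}$$
For a single edge, this is the bound on $\bar Y$. Otherwise, expand the square. Two placements meeting only in the roots form either a graph with at least six edges or a triangle-free graph with four edges. Their mean is $O(n^{-2})$. Placements sharing one more vertex have weight $O(1/n)$ and contain a pair occurring once, so their mean is $O(1/n)$. All others have weight $O(n^{-2})$. This proves (20). Consequently
$$q_{ij}-p=\alpha(d_i+d_j)+\nu b\,c_{ij}+O_2(1/n).\tag{21}$$

The exceptions with at least four vertices are of two kinds.

*Graphs with an isolated edge.* Write $F=F'\sqcup K_2$. Counting overlaps gives
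$$\mathbb E[t_{F'}\bar Y]=m(F)+O(n^{-2}).$$
By (20) and Cauchy–Schwarz, the left side is $O(n^{-2})$.

*The three-edge path, the three-edge star, and the triangle with a pendant edge.* Delete a pendant edge $ij$, with leaf $j$, to obtain $F'$. It has two non-root vertices. By conditioning on the pairs other than $ij$, and then using (20) and (21),
$$m(F)=\mathbb E\big[t_{F'}(i,j)\,(\alpha d_i+\alpha d_j+\nu b\,c_{ij})\big]+O(n^{-2}).$$
Coincidences contribute $O(n^{-2})$, since they have weight $O(1/n)$ and leave a pair occurring once. Without coincidences:

- the first term gives $\alpha\,m(F)$;
- the second gives a graph with an isolated edge;
- the third gives a four-edge tree or a graph with five edges.

Thus $(1-\alpha)m(F)=O(n^{-2})$. This proves part 1.

**Step 5: triangles and four-cycles.** For a triangle $T$, the variable $nJ_T$ equals $b$, plus a bounded combination of triply rooted densities, plus $O(1/n)$. By (18) and (19),
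$$J_T=b/n+O_8(n^{-3/2}).$$
In the expansion of Step 2, the normalizing factor is $1+O_8(n^{-1/2})$. The cover $\{T\}$ contributes $\nu^3J_T+O(n^{-2})$, and every other cover of $T$ costs at least $3/2$.

For two disjoint triangles $T,T'$, the cover $\{T,T'\}$ contributes $\nu^6J_TJ_{T'}+O(n^{-3})$. Every other cover costs at least $5/2$. This proves part 2.

Finally, let $F$ consist of two four-cycles sharing at most one vertex. Every subgraph $S$ of $F$ with at least two edges satisfies $v(S)-2\ge e(S)/2$. So every cover costs at least four, proving part 3. ∎

## C Proof of Proposition 7.1

The case $b=0$ has independent edges given $u$, and follows by omitting the geometric terms below. Assume $b\ne0$. Then $D\ge cn^2$, and the thresholds $\kappa_e$ are bounded.

### C.1 Signed moments

On a fixed vertex set, $(X_e)$ is a normalized sum of $D$ independent copies of $(g_ig_j)_{i<j}$, where $g$ is standard Gaussian. This vector has identity covariance and all moments, and a fixed convolution power of its law has a density.

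Under these hypotheses the Edgeworth expansion holds in total variation (Bhattacharya and Ranga Rao, 1976, Theorem 19.5). The only nonzero third cumulants correspond to triangles, and they equal one. Up to $O(1/D)$ in total variation, the density of $(X_e)$ is therefore
$$\prod_e\varphi(x_e)\,\Big(1+D^{-1/2}\sum_{T}\prod_{e\in T}x_e\Big).$$
Integrating $Y^F$ gives (5).

Each $p_e-p$ is odd in $u$ and is $O_k(n^{-1/2})$. So the first term in (5) has mean zero when $e(F)$ is odd, and mean $O(n^{-e(F)/2})$ otherwise. It also has mean zero for two disjoint edges.

The second term is $O(1/n)$. If $F$ strictly contains $T$, its mean is $O(n^{-2})$, because $\varphi(\kappa_e)=\varphi(\kappa)+O_k(n^{-1/2})$ and $\mathbb E(p_e-p)=0$. This proves part 1.

### C.2 The posterior codegree

**Lemma C.1.** *For $i<j$,*
$$\mathbb E\Big[\sum_{w<i}X_{wi}X_{wj}\,\Big|\,A,u\Big]=\frac{\varphi(\kappa)^2}{\nu^2}\sum_{w<i}Y_{wi}Y_{wj}+O_2(1).$$

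*Proof.* Let $\Sigma=(\langle z_i,z_j\rangle/D)_{i,j}$, and extend $X$ to the matrix $\sqrt D(\Sigma-I)$. The Wishart density of $\Sigma$ is proportional to
$$(\det\Sigma)^{(D-n-1)/2}e^{-D\operatorname{tr}\Sigma/2}.$$
Its logarithmic derivative in an off-diagonal entry $X_e$ is $-X_e+\mathcal M_e$, where
$$\mathcal M=\frac{n+1}DX+\frac{D-n-1}D\Big(\frac{X^2}{\sqrt D}-\frac{X^3\Sigma^{-1}}D\Big).\tag{22}$$

The singular values of a $D\times n$ standard Gaussian matrix lie within $\sqrt n+t$ of $\sqrt D$, except with probability $2e^{-t^2/2}$ (Davidson and Szarek, 2001). Thus $\|X\|_{\rm op}=O_k(\sqrt n)$. Also $\|\Sigma^{-1}\|_{\rm op}\le2$ except with probability $e^{-cD}$. The diagonal entries of $\Sigma^{-1}$ have law $D/\chi^2_{D-n+1}$, so $\|\Sigma^{-1}\|_{\rm op}=O_k(1)$.

Given $u$, the edge $A_e$ records which of two half-lines contains $X_e$. The mean of a standard normal conditioned on that half-line is
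$$\bar X_e=\varsigma\,\frac{\varphi(\kappa_e)}{p_e(1-p_e)}(A_e-p_e).$$
On the upper half-line, put $\phi_e(x)=1-\bar X_e\bar\Phi(x)/\varphi(x)$. On the lower one, put $\phi_e(x)=1+\bar X_e(1-\bar\Phi(x))/\varphi(x)$. Monotonicity of the Mills ratio gives $0\le\phi_e\le1$. The function $\phi_e$ vanishes at the threshold and satisfies
$$x\phi_e-\phi_e'=x-\bar X_e .$$

Integrate by parts in $X_e$ on each half-line. There is no boundary term, because $\phi_e$ vanishes at the threshold and the Wishart density vanishes on the boundary of its support. For $G$ with finite moments that depends only on $u$ and the other entries of $X$, we obtain
$$\mathbb E[(X_e-\bar X_e)G\mid A,u]=\mathbb E[\phi_e(X_e)\mathcal M_eG\mid A,u].$$
Apply this with $(e,G)=(wi,X_{wj})$ and with $(e,G)=(wj,\bar X_{wi})$. The conditional mean of $\sum_w(X_{wi}X_{wj}-\bar X_{wi}\bar X_{wj})$ becomes the conditional mean of
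$$\sum_wg_w\mathcal M_{wi}+\sum_wg'_w\mathcal M_{wj}.$$
Here $g_w$ and $g'_w$ are functions of $(u,X_{wi},X_{wj})$ with bounded moments of every order.

We show that the first sum is $O_2(1)$; the second is treated identically. The first and third terms in (22) have operator norm $O_k(n^{-1/2})$, while $|g|=O_k(\sqrt n)$. So it suffices to prove that
$$\sum_{w,l}g_wX_{wl}X_{li}=O_2(n).$$
The terms with $l\in\{w,i,j\}$ contribute $O_2(n)$. For the others, let $\pi$ be the projection onto the span of $z_i,z_j$, and write
$$X_{wl}=D^{-1/2}\langle\pi z_w,\pi z_l\rangle+X'_{wl}.$$
The first part contributes $O_2(n^2/\sqrt D)=O_2(n)$. Condition on $u,z_i,z_j$ and all the projections $\pi z_l$. The coefficients $g_wX_{li}$ are then fixed. The variables $X'_{wl}$ are centered, have variance at most one, and are uncorrelated over distinct unordered pairs. They too contribute $O_2(n)$.

It remains to bound
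$$\sum_{w<i}\Big(\bar X_{wi}\bar X_{wj}-\frac{\varphi(\kappa)^2}{\nu^2}Y_{wi}Y_{wj}\Big).$$
Given $u,z_i,z_j$, its terms are independent, and each is $O(|\delta_w|+|\delta_i|+|\delta_j|)$. The conditionally centered sum is therefore $O_2(1)$.

The conditional law of $(X_{wi},X_{wj})$ is within $O_2(1/n)$ of the standard normal law in total variation. Under the standard law, $\bar X_{wi}\bar X_{wj}$ has mean zero, and $Y_{wi}Y_{wj}$ has mean $(p_{wi}-p)(p_{wj}-p)=O_2(1/n)$. The conditional means thus also sum to $O_2(1)$. ∎

### C.3 The divergence bound

Fix $e=ij$ with $i<j$. Now let $\pi$ be the projection onto the span of $z_1,\dots,z_{i-1}$. Let $\mathcal G$ be generated by $u$, by the vectors $z_l$ with $l\ne j$, and by $\pi z_j$. All edges preceding $e$ are $\mathcal G$-measurable.

Given $\mathcal G$, the variable $X_e$ is normal. Its mean is
$$\mathsf m=D^{-1/2}\langle\pi z_i,\pi z_j\rangle=O_4(n^{-1/2}),$$
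and its variance is $|(I-\pi)z_i|^2/D=1+O_2(1/n)$. Taylor's theorem gives
$$\mathbb P(A_e=1\mid\mathcal G)=p_e+\varsigma\varphi(\kappa)\mathsf m+O_2(1/n).$$

Let $\Sigma_{<i}$ be the leading $(i-1)\times(i-1)$ block of $\Sigma$. Integrating over $z_i,z_j$ gives
$$\mathbb E\Big(\sqrt D\,\mathsf m-\sum_{w<i}X_{wi}X_{wj}\Big)^2=\mathbb E\|\Sigma_{<i}-I\|_{\rm F}^2=O(n^2/D)=O(1).$$

Let $\hat r_e$ be the conditional probability of $e$ under $\tilde P$, given $u$ and the earlier edges. The tower property, Lemma C.1 and the choice of $D$ give
$$\hat r_e=p_e+\frac{\varsigma\varphi(\kappa)^3}{\nu^2\sqrt D}\sum_{w<i}Y_{wi}Y_{wj}+O_2(1/n)=p+\nu\mu_e+O_2(1/n).$$
Here we used that clipping occurs with exponentially small probability.

By part 1 and the counting rule, $\|\mu_e\|_4=O(n^{-1/2})$. Since $r_e=p+\nu\mu_e+O(\mu_e^2)$, it follows that $\|\hat r_e-r_e\|_2=O(1/n)$.

If $|\eta_e|\le1$, then $r_e$ is bounded away from $0$ and $1$. The divergence from $\mathrm{Ber}(\hat r_e)$ to $\mathrm{Ber}(r_e)$ is then at most $C(\hat r_e-r_e)^2$. On the complementary event, which has probability $O(e^{-cn})$, the divergence is at most $C+|\eta_e|$. The chain rule now gives
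$$\mathrm{KL}(\tilde P\|\Pi)\le\binom n2\,O(n^{-2})=O(1).\qquad ∎$$

## D Proof of Theorem 5.1

**Part 1, under the ERGM.** Work under $Q_p$ with $p\in\mathcal P_n$, where $b(p)\ge c$. Let $t'_F$ be the signed density of $F$ in the second half, centered at $p$.

Expand second moments according to the number of shared vertices. Proposition 6.1 and the counting rule give
$$t'_{K_3}=\nu^3b/n+O_2(n^{-5/4}),\qquad t'_{C_4}=O_2(n^{-2}).$$
For the second estimate, two four-cycles sharing $0,1,2,3,4$ vertices have weights of order $1,n^{-1},n^{-2},n^{-3},n^{-4}$. Their products have means of order at most $n^{-4},n^{-4},n^{-2},n^{-1},1$, respectively.

The counting rule also gives $\hat p_1-p=O_2(1/n)$ and $t'_F=O_2(1/n)$ for every nonempty $F$. Changing the centering to $\hat p_1$ therefore changes both statistics by $O_P(n^{-2})$. Since $L_n\to\infty$ and $\varepsilon_0$ is arbitrary, the test outputs $\mathsf H_1$ with probability tending to one.

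**Part 1, under the null.** Condition on the first half, and put $U=W-\hat p_1$. Then $|U|\le1$ and $\operatorname{rank}U\le r_n+1$. Write $U^k$ for the kernel of the $k$th operator power, and put $\lambda=\operatorname{tr}U^4$. We have $\mathbb ET_4=\lambda$. Hölder's inequality for the eigenvalues gives
$$|\mathbb ET_3|=|\operatorname{tr}U^3|\le(r_n+1)^{1/4}\lambda^{3/4}.$$

Since $U^2(x,x)\le1$, we have
$$0\le U^4(x,x)\le\lambda^{1/2},\qquad U^3(x,x)^2\le U^4(x,x).$$
Both $U^2$ and $U^3$ have squared Hilbert–Schmidt norm at most $\lambda$. Bound the covariance of two cycles by conditioning on their shared types and edges. This gives
$$\operatorname{Var}T_3\le C\Big(\frac\lambda n+\frac1{n^3}\Big),\qquad \operatorname{Var}T_4\le C\Big(\frac{\lambda^{3/2}}n+\frac\lambda{n^2}+\frac1{n^4}\Big).$$

If $\lambda\ge2L_n/n^2$, Chebyshev's inequality gives $\mathbb P(T_4\le L_n/n^2)=O(L_n^{-1/2})$.

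If $\lambda<2L_n/n^2$, then $|\mathbb ET_3|\le Cn^{-1}L_n^{-5/4}$ and $\operatorname{Var}T_3\le CL_n/n^3$. Hence
$$\mathbb P\big(T_3\ge1/(nL_n)\big)=O(L_n^3/n)=o(1),$$
because $L_n\le n^{1/4}$. Both bounds are uniform in $W$.

**Part 2.** We use the birthday argument of Diaconis and Freedman (1980). Pass to a subsequence on which $r_n\ge\varepsilon n^2$. Draw a graphon $W$ from the mixture $P_n$ of Theorem 4.1, and draw $r_n$ independent types. Form a block model with one equally likely community for each type, using $W$ for the connection probabilities.

For large $n$, the $n$ vertices occupy distinct communities with probability at least $e^{-n^2/r_n}\ge e^{-1/\varepsilon}$. Conditional on this event, the graph has law $P_n$. So this mixture of block models is at least $e^{-1/\varepsilon}P_n$ pointwise. By the inequality behind (3), every test has risk at least $e^{-1/\varepsilon-C}/4$.

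**Part 3.** Here $b\equiv0$. The mixture in Theorem 4.1 then consists of graphons of rank at most two, and (3) applies. ∎

## References

- R. N. Bhattacharya and R. Ranga Rao. *Normal Approximation and Asymptotic Expansions*. Wiley, 1976.
- G. Bresler and D. Nagaraj. Optimal single sample tests for structured versus unstructured network data. *COLT*, 2018.
- G. Bresler, D. Nagaraj and E. Nichani. Metastable mixing of Markov chains: efficiently sampling low temperature exponential random graphs. *Ann. Appl. Probab.* 34, 2024.
- S. Bubeck, J. Ding, R. Eldan and M. Rácz. Testing for high-dimensional geometry in random graphs. *Random Structures Algorithms* 49, 2016.
- S. Chatterjee. Stein's method for concentration inequalities. *Probab. Theory Related Fields* 138, 2007.
- S. Chatterjee and P. Diaconis. Estimating and understanding exponential random graph models. *Ann. Statist.* 41, 2013.
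- A. Chesher. Testing for neglected heterogeneity. *Econometrica* 52, 1984.
- D. Chételat and M. Wells. The middle-scale asymptotics of Wishart matrices. *Ann. Statist.* 47, 2019.
- K. Dano, B. Graham and Y. Sbai Sassi. Homophily and transitivity in dynamic network formation. arXiv:2609.14049, 2026.
- K. Davidson and S. Szarek. Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces* I, 2001.
- P. Diaconis and D. Freedman. Finite exchangeable sequences. *Ann. Probab.* 8, 1980.
- R. Eldan and R. Gross. Exponential random graphs behave like mixtures of stochastic block models. *Ann. Appl. Probab.* 28, 2018.
- X. Fang, S.-H. Liu, Z. Su and X. Wang. Conditional central limit theorems for exponential random graphs. arXiv:2506.15159, 2025.
- O. Frank and D. Strauss. Markov graphs. *J. Amer. Statist. Assoc.* 81, 1986.
- P. Hoff, A. Raftery and M. Handcock. Latent space approaches to social network analysis. *J. Amer. Statist. Assoc.* 97, 2002.
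- J. Jin, Z. T. Ke and S. Luo. Optimal adaptivity of signed-polygon statistics for network testing. *Ann. Statist.* 49, 2021.
- L. Lovász. *Large Networks and Graph Limits*. AMS, 2012.
- S. Mukherjee and Y. Xu. Statistics of the two star ERGM. *Bernoulli* 29, 2023.
- J. Park and M. Newman. Solution of the two-star model of a network. *Phys. Rev. E* 70, 2004.
- A. Pelican and B. Graham. An optimal test for strategic interaction in social and economic network formation between heterogeneous agents. NBER working paper, 2020.
- G. Reinert and N. Ross. Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs. *Ann. Appl. Probab.* 29, 2019.
- C. Shalizi and A. Rinaldo. Consistency under sampling of exponential random graph models. *Ann. Statist.* 41, 2013.
- A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
- H. White. Maximum likelihood estimation of misspecified models. *Econometrica* 50, 1982.
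- V. Winstein. Wasserstein distances between ERGMs and Erdős–Rényi models. arXiv:2601.14170, 2026.
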